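\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Href}{H^{\mathrm{ref}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exch}{Exch}

\begin{document}

\title[Tempering and swapping on the lattice]{Simulated Tempering and
Swapping across First-order Transitions on the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
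Simulated tempering and swapping are meant to carry a local Markov chain
past the bottlenecks of a multimodal distribution. A first-order phase
transition can defeat them. On the complete graph this failure can be
repaired by changing the intermediate distributions.

We show that it can also be repaired on the lattice. For every $d\ge2$, all
sufficiently large $q$ and every temperature, we construct intermediate
distributions for the random-cluster representation of the $q$-state Potts
model on the $d$-dimensional torus. With them, tempering and swapping with
single-site moves mix in polynomial time from every initial state. This
includes the transition point, where Glauber and Swendsen--Wang dynamics
need exponential time.

The same holds for all finite-range models in the low-temperature regime of
Pirogov--Sinai theory. The ground states need not be related by a symmetry
and need not be stable. The distributions can be computed in polynomial time.
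\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo is the usual way to sample a Gibbs distribution,
and multimodality is the usual reason it fails. \emph{Simulated tempering}
\cite{MP,GT} and \emph{swapping}, or parallel tempering \cite{Gey}, link the
target to an easy distribution by a \emph{ladder} of intermediate ones. The
hope is that the chain will change modes at the easy end and carry the change
back to the target.

Much of what is known about this hope concerns the complete graph. Madras and
Zheng \cite{MZ} proved polynomial mixing for the mean-field Ising model.
Bhatnagar and Randall \cite{BR} proved that for the mean-field $3$-state Potts
model, whose transition is of first order, every ladder of temperatures is
exponentially slow. They also showed that tempering becomes polynomial with
\emph{entropy dampening} distributions, which raise the total weight of each
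class of configurations to a fractional power. Woodard, Schmidler and Huber
\cite{WSH1,WSH2} identified the general requirement that modes should
\emph{persist} along the ladder, and Lee and Shen \cite{LS} sharpened their
bound for swapping. Recently Rudzis \cite{Rud} proved polynomial mixing of
swapping for the mean-field $q$-state model with a ladder adapted to its
entropy.

As Bhatnagar and Randall note, mean-field models can be sampled without a
Markov chain. Their interest is as a guide to designing ladders for other
systems, and the natural test is the Potts model on the torus
$(\Z/L\Z)^d$. For large $q$ it has a first-order transition \cite{LMMRS}. At
the transition point both Glauber and Swendsen--Wang dynamics need time
$\exp(\Omega(L^{d-1}))$ \cite{BCT}; see \cite{GL} for the planar case with
$q>4$. There are ways around the bottleneck. Helmuth, Perkins and Regts
\cite{HPR} built polynomial-time samplers from the cluster expansion for
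contour models in which all ground states are stable. Borgs, Chayes, Helmuth,
Perkins and Tetali \cite{BCHPT} extended this to the large-$q$ Potts model at
all temperatures. Gheissari and Sinclair \cite{GS} showed that random-cluster
dynamics, started from a suitable mixture of the empty and full
configurations, converges at the transition point in quasi-polynomial time,
and in quasi-linear time when $d=2$. We know of no local or tempering chain
that was proved to mix polynomially there from an arbitrary state.

In this paper we show that tempering and swapping do so, with a suitable
ladder. The result holds in every dimension $d\ge2$, and it covers the whole
finite-range, low-temperature regime of Pirogov--Sinai theory \cite{PS}.

The new difficulty on the lattice is that a configuration can contain slabs
and large droplets of one phase inside another. There are exponentially many
such patterns, and a local chain can be trapped in them. Our ladder never
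asks the chain to move a large interface. We group configurations into
\emph{cells} according to their large interfaces, and arrange that no cell
loses more than a constant factor of its probability on the way to the easy
end. The ladder has two parts.

The first part is a lattice form of entropy dampening. We interpolate
linearly between the target Hamiltonian and a fixed \emph{symmetric} Potts
model with much cheaper interfaces, and add small external fields. The fields
are chosen so that the free energy of each phase is also interpolated
linearly. Phases that coexist in the target then coexist at every level. The
second part melts the symmetric model one face at a time. The couplings are
lowered slightly ahead of the melting front, so that large interfaces become
cheaper before the front disturbs them.

Several ingredients come from earlier work. Routing a simulation along a
coexistence curve or through a reference system is familiar in computational
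physics \cite{BW}, and preserving the weights of modes is the aim of
\cite{TRR}. Growing a domain gradually was used by Ganguly and Gheissari
\cite{GG} for the planar Ising model with plus boundary. We use the recursive
exchange path of \cite{LS}, the truncated contour weights of Zahradn\'ik
\cite{Zah}, and the birth--death dynamics for polymers of \cite{FFG,CGGPSV}.

Our arguments are perturbative. They say nothing about small $q$, such as
$q=3$ in three dimensions, and the exponents in our bounds are large.

Sections \ref{sec:spin} and \ref{sec:chains} define the models and the
chains, and Section \ref{sec:results} states the theorems. Section
\ref{sec:crit} gives a criterion for polynomial mixing that allows
exponentially many cells. Section \ref{sec:melt} verifies it for the
symmetric Potts model, and Section \ref{sec:damp} for the dampening
distributions. Section \ref{sec:compute} shows how to compute the ladder.
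Section \ref{sec:models} checks the hypotheses for the random-cluster model
and for finite-range models.

\section{Spin Systems and Markov Chains}\label{sec:spin}

Let $V=(\Z/L\Z)^d$ with $d\ge2$, and let $n=L^d$. Spins take values in
$\Z_k$, where $k\ge2$, and $\Omega=\Z_k^V$. A Hamiltonian
$H:\Omega\to\mathbb R$ defines the Gibbs distribution $\pi\propto e^{-H}$. We
write $a$ both for a spin and for the constant configuration with that spin.

\subsection{Markov Chains}
For a chain $P$ that is reversible with respect to $\pi$, let
\[
\cE(f)=\frac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))^2,\qquad
\Gap(P)=\inf_f\frac{\cE(f)}{\Var_\pi f}.
\]
The \emph{mixing time} $\tau(\varepsilon)$ is the number of steps needed to
come within total variation distance $\varepsilon$ of $\pi$ from the worst
initial state. If $P$ holds with probability at least $1/2$, then
\cite{LPW}
\begin{equation}\label{eq:mix}
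\tau(\varepsilon)\le\Big\lceil\Gap(P)^{-1}
\log\frac1{\varepsilon\min_x\pi(x)}\Big\rceil .
\end{equation}
The \emph{Metropolis chain} proposes a uniform spin at a uniform site and
accepts with probability $\min(1,\pi(x')/\pi(x))$. Suppose that changing one
spin changes $H$ by $O(1)$, as it will for all our Hamiltonians. Then for
every site $v$,
\begin{equation}\label{eq:site}
\sum_x\pi(x)\max_{x'=x\text{ off }v}(f(x)-f(x'))^2\le O(n)\,\cE(f).
\end{equation}
We also use tensorization: under a product measure, the variance is at most
the sum of the expected variances in the single coordinates.

\subsection{Lattice Models}
An \emph{edge} is a nearest-neighbor edge. The $k$-state Potts model with
couplings $J_e\ge0$ has Hamiltonian $\sum_{e=uv}J_e\mathbf 1[x_u\ne x_v]$. We
need one standard fact about it \cite[Chapters 1 and 3]{Gri}.

\begin{lemma}\label{lem:FK}
In the Potts model on any finite graph, possibly with some sites fixed to one
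common spin, the set of edges with $x_u\ne x_v$ is stochastically dominated
by a set that contains each edge $e$ independently with probability
$\min(1,ke^{-J_e})$.
\end{lemma}

Indeed, such edges are closed in the Edwards--Sokal coupling, and given all
other edges, $e$ is closed with probability at most $ke^{-J_e}$.

The \emph{random-cluster model} gives a set $\omega$ of \emph{open} edges the
weight $(e^\beta-1)^{|\omega|}q^{c(\omega)}$, where $c(\omega)$ counts the
components of $(V,\omega)$. For integer $q$, coloring the components
uniformly gives the $q$-state Potts model at inverse temperature $\beta$. We
regard the random-cluster model as a spin system with $k=2^d$. The spin at
$v$ records the $d$ edges leaving $v$ in the positive directions, and we say
that $v$ \emph{owns} them.

For sets of sites, distance, adjacency and connectedness refer to the
$\ell^\infty$ metric. The \emph{ball} of a site consists of the $3^d$ sites
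within distance $1$ of it. For a set $A$, let $\partial A$ be the set of
sites of $A$ adjacent to $A^c$, and $\partial^+A$ the set of sites of $A^c$
adjacent to $A$. Put $A^\circ=A\setminus\partial A$ and
$\overline A=A\cup\partial^+A$.

A \emph{shape} is a nonempty finite connected subset of $\Z^d$ with connected
complement. Shapes of diameter at most $L/4$ are also regarded as subsets of
$V$. For a shape $A$, both $\partial A$ and $\partial^+A$ are connected
\cite{Tim}, \cite[Appendix B]{FV}. The shape is recovered from $\partial A$
by adding the finite components of the complement of $\partial A$. Hence at
most $C_d^m$ shapes have $|\partial A|=m$ and a given site in $\partial A$.
Also $\operatorname{diam}A<|\partial A|$, and every axis-parallel line that
meets $A$ meets $\partial A$, so
\begin{equation}\label{eq:vol}
|A|\le(\operatorname{diam}A+1)|\partial A|\le|\partial A|^2 .
\end{equation}

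Fix a nonempty set $G\subseteq\Z_k$ of \emph{ground states}. For $a\in G$, a
site is \emph{$a$-correct} in $x$ if $x=a$ on its ball. Let $\Lambda_a(x)$ be
the set of such sites. The remaining sites are \emph{bad} and form the set
$B(x)$. Adjacent correct sites are correct for the same $a$.

\begin{definition}\label{def:peierls}
A translation-invariant $H$ is a \emph{$(\theta,K)$-Peierls Hamiltonian} if
the following hold.
\begin{enumerate}[\rm(H1)]
\item If $A$ is a shape, $\partial^+A\subseteq\Lambda_a(x)$, and $x'$ is
obtained by setting $x$ to $a$ on $A$, then $H(x)-H(x')$ depends only on $a$,
$A$ and the restriction of $x$ to $A$.
\item Changing one spin changes $H$ by at most $K\theta$. If $z,z^*$ are
obtained from $x,x'$ by exchanging their spins on a set $U$, then
$|H(z)+H(z^*)-H(x)-H(x')|\le K\theta|\partial U|$.
\item There are numbers $e_a$ for $a\in G$, with minimum $e_*$, such that
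$|H(a)-ne_a|\le K\theta$ and, for all $x$,
\[
H(x)\ge\sum_{a\in G}e_a|\Lambda_a(x)|+(e_*+\theta)|B(x)|-K\theta .
\]
\end{enumerate}
\end{definition}

One should think of $K$ as fixed and of $\theta$ as the inverse temperature.
The energies $e_a$ need not be equal.

\section{Simulated Tempering and Swapping}\label{sec:chains}

A \emph{ladder} is a sequence of Gibbs distributions $\pi_0,\dots,\pi_M$ on
$\Omega$, where $\pi_M$ is the target. Let $P_i$ be the Metropolis chain for
$\pi_i$ and $\cE_i$ its Dirichlet form. Both chains below hold with
probability $1/2$, and otherwise make one of two moves with equal
probability.

\subsection{Simulated tempering}
The chain $P_{st}$ has states $(x,i)$ and stationary distribution
$c_i\pi_i(x)$.
\begin{itemize}
\item A \textbf{level move} updates $x$ by one step of $P_i$.
\item A \textbf{temperature move} proposes $(x,i-1)$ or $(x,i+1)$ with equal
probability and applies the Metropolis rule. Proposals outside the ladder are
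rejected.
\end{itemize}
To run the chain one needs estimates of the partition functions. We assume
they are correct within a factor of $2$, so that $c_i\ge1/(4(M+1))$.

\subsection{Swapping}
The chain $P_{sw}$ has states $\mathbf x=(x_0,\dots,x_M)$ and stationary
distribution $\pi_{sw}=\prod_i\pi_i$.
\begin{itemize}
\item A \textbf{level move} picks $i$ uniformly and updates $x_i$ by one step
of $P_i$.
\item A \textbf{swap move} picks $i\ge1$ uniformly, proposes the state
$\mathbf x^i$ in which $x_{i-1}$ and $x_i$ are exchanged, and applies the
Metropolis rule.
\end{itemize}
No partition functions are needed. The last coordinate is the sample.

\section{Results for Lattice Models}\label{sec:results}

Say that a model \emph{can be tempered} if there is a constant $C$ with the
following property. For every $L$ there is a ladder with $M\le Cn$ from the
uniform distribution to the Gibbs distribution of the model, such that both
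$P_{st}$ and $P_{sw}$ satisfy
\[
\tau(\varepsilon)\le Cn^C\log(2/\varepsilon).
\]
We also require that the ladder and the estimates needed by $P_{st}$ can be
computed, with failure probability $\delta$, using $Cn^C\log(2/\delta)$
arithmetic operations and evaluations of $H$.

\begin{maintheorem}\label{thm:potts}
For every $d\ge2$ there is $q_0$ such that, for every real $q\ge q_0$ and
every $\beta>0$, the random-cluster model on $(\Z/L\Z)^d$ can be tempered.
The constant $C$ is uniform for $\beta$ in compact subsets of $(0,\infty)$.
In particular it is uniform near and at the transition point.
\end{maintheorem}

The next theorem covers the classical setting of Pirogov--Sinai theory. After
grouping sites into blocks of fixed size, any finite-range Hamiltonian with
finitely many periodic ground states is a sum of translates of a function of
one ball, and its ground states are constant. We state the theorem in that
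form.

\begin{maintheorem}\label{thm:PS}
Let $H^0$ and $H^1$ be sums of the translates of fixed functions of one ball.
Suppose that $H^0$ satisfies the Peierls condition: for some $\rho>0$,
$H^0(x)-H^0(a)\ge\rho|B(x)|$ for all $L$, all $x$ and all $a\in G$. Then
there are $\beta_0,\lambda_0>0$ such that $\beta(H^0+\lambda H^1)$ can be
tempered whenever $\beta\ge\beta_0$ and $|\lambda|\le\lambda_0$.
\end{maintheorem}

Both are instances of the following.

\begin{maintheorem}\label{thm:main}
For all $d,k,K$ there are $J$ and $\theta_0$ such that every
$(\theta,K)$-Peierls Hamiltonian $H$ with $\theta\ge\theta_0$ can be
tempered. The constant $C$ depends only on $d,k,K$ and an upper bound for
$\theta$. Each level is either a $k$-state Potts model with couplings in
$[0,J]$, or has Hamiltonian
\begin{equation}\label{eq:family}
H_{s,h}=sH+(1-s)\Href-\sum_{a\in G}h_aN_a,\qquad s\in[0,1],\quad|h_a|\le1.
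\end{equation}
Here $\Href$ is the Potts Hamiltonian with all couplings $J$, and $N_a(x)$ is
the number of sites with spin $a$.
\end{maintheorem}

From now on, implied constants may depend on $d,k,K,J$ and an upper bound for
$\theta$. We assume that $L$ is large in terms of these. Bounded $L$ is
absorbed into $C$.

\section{Tempering and Swapping with Persistent Cells}\label{sec:crit}

\begin{definition}
A \emph{stage} is an interval of levels together with a partition $\cC$ of
$\Omega$ into \emph{cells}. It is \emph{$(Q,R)$-persistent}, where $Q,R\ge1$,
if for all levels $i<j$ of the stage, all cells $C$ and all $f$,
\begin{equation}\label{eq:persist}
\pi_j(C)\le Q\,\pi_i(C),\qquad
\E_{\pi_i}\Var_{\pi_i}(f\mid\cC)\le R\,\cE_i(f).
\end{equation}
\end{definition}

The bounds of \cite{WSH1,LS} for swapping use one partition and depend on the
number of its cells. The following version removes both restrictions.

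\begin{theorem}\label{thm:crit}
Suppose the ladder is a union of stages, consecutive ones sharing an end
level, and that the $r$th stage is $(Q_r,R)$-persistent. Suppose that
$\prod_rQ_r\le Q$, that $\pi_i\le Q\pi_{i-1}$ and $c_i\ge1/(Q(M+1))$ for all
$i$, and that $\Var_{\pi_0}f\le R\,\cE_0(f)$ for all $f$. Then
\[
\Gap(P_{st})^{-1}=O(Q^3M^3R),\qquad
\Gap(P_{sw})^{-1}=O(Q^4M^{6+\log_2Q}R).
\]
\end{theorem}

\begin{proof}
A \emph{particle of type $j$} is a random sequence $X_j,\dots,X_0$. Here
$X_j\sim\pi_j$, and $X_{i-1}$ is drawn from $\pi_{i-1}$ conditioned on the
cell of $X_i$, in the stage containing $i-1$ and $i$. The cell does not
change within a stage, so crossing all or part of stage $r$ multiplies the
maximal density by at most $Q_r$. Thus the law of $X_i$ is at most $Q\pi_i$.
For $i\ge1$ it is also at most $Q^2\pi_{i-1}$.

Suppose two random points always lie in a common cell and both have law at
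most $c\,\pi_i$. Subtracting the average of $f$ over that cell gives
\begin{equation}\label{eq:incell}
\E(f(X)-f(X'))^2\le4cR\,\cE_i(f).
\end{equation}

\emph{Tempering.} Let $\bar f=\E_{\pi_0}f(\cdot,0)$. The variance of $f$ is
at most $\max_j\E(f(X_j,j)-\bar f)^2$. Follow the path
\[
(X_j,j),\ (X_j,j-1),\ (X_{j-1},j-1),\ \dots,\ (X_0,0).
\]
We have $\min(c_i\pi_i,c_{i-1}\pi_{i-1})\ge\pi_i/(Q^2(M+1))$. So each change
of level has mean squared increment $O(Q^3M)\cE_{st}(f)$. By
\eqref{eq:incell}, each step within a level has mean squared increment
$O(Q^3MR)\cE_{st}(f)$. The same bound holds for $\E(f(X_0,0)-\bar f)^2$.
There are at most $2M+1$ terms, and Cauchy--Schwarz gives the first bound.

\emph{Swapping.} By tensorization it suffices to bound
$\E(f(\mathbf Z)-f(\mathbf Z'))^2$, where $\mathbf Z\sim\pi_{sw}$ and
$\mathbf Z'$ is $\mathbf Z$ with coordinate $j$ resampled. For $j=0$ this is
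$O(MR)\cE_{sw}(f)$, so let $j\ge1$.

Take $Z_0\sim\pi_0$, a \emph{native} particle of type $i$ at each position
$i\ge1$, and a \emph{guest} particle of type $j$, all independent. A particle
at position $i$ displays its point $X_i$. The initial state is $\mathbf Z$.
We replace $Z_0$ by the guest, exchange the particles at positions $0$ and
$j$, and put $Z_0$ back at position $0$. The final state is $\mathbf Z'$.

For the exchange we use the recursion of \cite{LS}. If $v-u\ge2$ and
$w=\lfloor(u+v)/2\rfloor$, then $\Exch(u,v)$ consists of $\Exch(u,w)$,
$\Exch(w,v)$ and $\Exch(u,w)$. By induction, whenever $\Exch(u,v)$ is called,
the particles at $u$ and $v$ have types at least $v$, and the positions
between them hold their natives. So no particle ever sits above its type. At
any moment only endpoints of the calls in progress can hold non-natives.
There are at most $m=\lceil\log_2M\rceil+2$ of these.

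An adjacent exchange, of particles $X$ at $i-1$ and $X'$ at $i$, takes three
steps:
\[
(X_{i-1},X_i')\to(X_i,X_i')\to(X_i',X_i)\to(X_{i-1}',X_i).
\]
In every state along the whole path the coordinates are independent, so the
state has law at most $Q^{m+1}\pi_{sw}$. The first and third steps stay in a
cell at level $i-1$. By the argument for \eqref{eq:incell}, applied in that
coordinate, their mean squared increments are $O(Q^{m+1}MR)\cE_{sw}(f)$. The
same holds for the two replacements at position $0$. The middle step goes
from $\mathbf x$ to $\mathbf x^i$ with probability at most
$Q^{m+1}\min(\pi_{sw}(\mathbf x),\pi_{sw}(\mathbf x^i))$, so it contributes
$O(Q^{m+1}M)\cE_{sw}(f)$.

The path has $O(3^{\log_2M})=O(M^2)$ steps. Applying Cauchy--Schwarz and
summing over $j$ gives $\Var f=O(Q^{m+1}M^6R)\cE_{sw}(f)$.
\end{proof}

For swapping we therefore need $Q$ to be a constant, and not merely
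polynomial.

\section{Melting the Symmetric Potts Model}\label{sec:melt}

This section builds the part of the ladder between the uniform distribution
and $\Href$. It is also a simple case of the argument of Section
\ref{sec:damp}.

\subsection{Preliminaries}
A \emph{polymer model} is a finite set $\mathcal P$ with activities
$w(\gamma)\ge0$ and a symmetric, reflexive relation $\not\sim$, called
incompatibility. A set $\eta$ of pairwise compatible polymers has weight
$\prod_{\gamma\in\eta}w(\gamma)$. Let $\Xi$ be the sum of these weights and
$\rho_w(\gamma)$ the probability that $\gamma\in\eta$. For
$\cA\subseteq\mathcal P$, let $\Xi(\cA;w)$ and $\rho_\cA$ refer to the model
restricted to $\cA$. If the activities depend on a parameter, then
\begin{equation}\label{eq:dXi}
(\log\Xi)'=\sum_\gamma\rho_w(\gamma)\,(\log w(\gamma))'.
\end{equation}

\begin{lemma}\label{lem:polymer}
Let $w,w'\le\bar w$, and suppose that a function $\phi>0$ satisfies
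\begin{equation}\label{eq:KP}
\sum_{\gamma'\not\sim\gamma}\bar w(\gamma')\phi(\gamma')\le\tfrac12\phi(\gamma)
\qquad\text{for all }\gamma .
\end{equation}
Then the following hold.
\begin{enumerate}[\rm(a)]
\item $\E[\mathbf 1_{\gamma\in\eta}\,g(\eta\setminus\gamma)]\le
w(\gamma)\E g(\eta)$ for $g\ge0$. In particular $\rho_w\le w$.
\item $\sum_\gamma\phi|\rho_w-\rho_{w'}|\le2\sum_\gamma\phi|w-w'|$.
\item If $\cN\subseteq\mathcal P\setminus\cA$ contains every polymer outside
$\cA$ that is incompatible with a member of $\cA$, then
$\sum_{\gamma\in\cA}\phi|\rho_\cA-\rho_{\mathcal P}|\le
2\sum_{\gamma\in\cN}\phi\bar w$.
\item $\Var F\le2\sum_\gamma
\E[\mathbf 1_{\gamma\in\eta}(F(\eta)-F(\eta\setminus\gamma))^2]$ for all $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the injection $\eta\mapsto\eta\setminus\gamma$.

For the rest, use the reversible process of \cite{FFG}. Each present polymer
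dies at rate $1$. Each $\gamma$ attempts a birth at rate $w(\gamma)$, which
succeeds if $\gamma$ is compatible with everything present. Couple the
processes for $w$ and $w'$ by sharing the death clocks, and sharing birth
attempts at rate $\min(w,w')$. Let
$\Phi=\sum_{\gamma\in\eta\triangle\eta'}\phi(\gamma)$. A shared attempt
succeeds in just one copy only if the polymer is incompatible with a member
of $\eta\triangle\eta'$. So the drift of $\Phi$ is at most
\[
-\Phi+\tfrac12\Phi+\sum_\gamma\phi|w-w'|.
\]
Taking expectations under a stationary law of the coupling gives (b). For
(c), apply (b) with $w'$ set to zero on $\cN$, which makes $\cA$ independent
of the other polymers. When $w=w'$, the coupling contracts a metric at rate
$1/2$. The spectral gap is then at least $1/2$ \cite[Theorem 13.1]{LPW},
which is (d).
\end{proof}

\subsection{The Melting Distributions}
We describe the ladder from its cold end. At each moment there is a
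\emph{solid} graph $\Gamma$ whose edges carry Potts couplings, and the spins
outside $\Gamma$ are independent and uniform. Initially $\Gamma$ is the torus
and all couplings equal $J$. In each stage the couplings are
$J_e(t)=J_e(0)-tr_e$ for $t\in[0,1]$. Edges that reach coupling zero are
deleted at the end of the stage.

\begin{itemize}
\item In a \textbf{cutting stage}, $\Gamma$ is a product of $d$ paths and
cycles, and a set $E_0$ of edges is removed. It is either a \emph{seam}, the
edges of one cyclic direction that cross a hyperplane, or the set of edges
inside a face of a box. Let $m(e)$ be the graph distance from $e$ to $E_0$.
We take
\[
r_e=J_e(0)\quad(e\in E_0),\qquad r_e=\frac{J}{8d}\,2^{-m(e)}\quad(e\notin E_0).
\]
\item After a face has been cut, its sites are leaves. A \textbf{pendant
stage} removes the edges attached to these leaves, and changes nothing else.
The leaves then drop out of $\Gamma$.
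\end{itemize}

First we cut one seam in each direction, which turns $\Gamma$ into a box.
Then we cycle through the directions, each time removing the top face by a
cutting stage and a pendant stage. Let $\ell$ denote the shortest side of
$\Gamma$; all sides are at most $\ell+1$. When $\ell$ falls below a large
constant $\ell_0$, a final stage removes all remaining edges.

Before the stage that removes it, an edge loses at most $J/(8d)$ in each of
the $d$ seam stages. It loses at most $2J/(8d)$ over all the face cuts in a
given direction, because the distances $m(e)$ in those cuts are distinct. So
it keeps coupling at least $J/2$ until that stage.

We divide each stage into $\lceil\sum_er_e\rceil$ equal steps. There are
$O(n)$ levels in total, and adjacent Hamiltonians differ by at most $1$.

\begin{proposition}\label{prop:melt}
If $J$ is large in terms of $d$ and $k$, these stages are
$(Q_r,R)$-persistent for suitable partitions, with $\prod_rQ_r=O(1)$ and
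$R=n^{O(1)}$.
\end{proposition}

\begin{proof}
In a pendant stage, a cell fixes the spins in the smaller box. Its
probability does not depend on $t$, and the conditional measure is a product
measure. So $Q_r=1$ and $R=O(n)$. In the final stage we use a single cell.
Its distributions are within a constant factor of uniform, so again $Q_r=1$
and $R=O(n)$. It remains to treat a cutting stage.

\smallskip
\noindent\underline{\bf The cells.}
Call two edges adjacent if they lie on a common plaquette of $\Gamma$. A
\emph{contour} $\gamma$ is a nonzero $\Z_k$-valued antisymmetric function on
oriented edges that has connected support and sums to zero around every
plaquette. Let $|\gamma|$ be the size of its support. Contours are compatible
if their supports are disjoint and not adjacent. The gradient $\nabla x$
splits uniquely into compatible contours. Call $\gamma$ \emph{small} if
$|\gamma|\le\log\ell$, and \emph{large} otherwise.

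Let $\gamma$ be small. Let $\Delta$ be the bounding box of its support, and
$\Delta'$ the enlargement of $\Delta$ by one layer within $\Gamma$. On the
box $\Delta'$, $\gamma$ is a gradient. The set $\Delta'\setminus\Delta$ is
connected by edges, since $d\ge2$ and in each direction $\Delta'$ extends
$\Delta$ on at least one side. Hence $\gamma=\nabla g_\gamma$ for a function
$g_\gamma$ that vanishes outside $\Delta$. Every axis-parallel line that
meets the support of $g_\gamma$ contains an edge of $\gamma$.

A cell fixes $y=x-\sum g_\gamma$ on $\Gamma$, where the sum is over the small
contours of $x$. Let $\cA(y)$ be the set of small contours compatible with
all contours of $y$. Within the cell, the small contours form the polymer
model on $\cA(y)$ with activities $w_t(\gamma)=\exp(-\sum_{e\in\gamma}J_e(t))$.
Up to a factor common to all cells, the cell has weight
\[
W_t(y)=\exp\Big(-\sum_{e\in\nabla y}J_e(t)\Big)\,\Xi(\cA(y);w_t).
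\]
Let $\Xi_t$ be the partition function of all small contours. It is the weight
of each of the $k$ cells with constant $y$.

\smallskip
\noindent\underline{\bf Contours are unlikely.}
Call $\gamma$ \emph{firm} if at least $|\gamma|/(3d)$ of its edges lie
outside $E_0$. We claim that small contours are firm, and that a
configuration with a large contour has a firm large contour.

In a face cut every contour is firm. Each of its edges in $E_0$ lies on a
plaquette pointing into the box. That plaquette contains another edge of the
contour, which is not in $E_0$, and each edge lies on at most $2d-2$
plaquettes.

In a seam cut, the sum of $\gamma$ around a cycle in the direction of the
seam edges is the same for all $L^{d-1}$ such cycles. If the sum is zero, as
it is for small contours, then each seam edge of $\gamma$ shares its cycle
with another edge of $\gamma$, so $\gamma$ is firm. If it is not zero, then a
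second contour of $x$ has nonzero sum. Both have an edge on every cycle, and
one of them contains at most half of the seam. That one is large and firm.
This proves the claim.

The number of contours of size $m$ that contain or are adjacent to a given
edge is at most $C^m$, where $C=C(d,k)$. By the claim and Lemma \ref{lem:FK},
for $J$ and $\ell_0$ large,
\begin{equation}\label{eq:nolarge}
\pi_t(\text{there is a large contour})\le
d(\ell+1)^d\sum_{m>\log\ell}C^m(ke^{-J/2})^{m/(3d)}\le\ell^{-2}.
\end{equation}

\smallskip
\noindent\underline{\bf Persistence.}
Small contours satisfy $w_t(\gamma)\le\bar w(\gamma):=e^{-J|\gamma|/(6d)}$.
Put $\phi(\gamma)=\sum_{e\in\gamma}r_e$, which is the derivative of
$\log w_t(\gamma)$. Every $r_e$ lies between $J2^{-m(e)}/(8d)$ and
$J2^{-m(e)}$. So if $\gamma$ contains or is adjacent to $e$, then
$\phi(\gamma)\le8d|\gamma|2^{|\gamma|}r_e$. For large $J$ it follows that
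\begin{equation}\label{eq:near}
\sum_{\gamma\text{ small, containing or adjacent to }e}
\bar w(\gamma)\phi(\gamma)\le\tfrac12r_e .
\end{equation}
This implies \eqref{eq:KP}. By \eqref{eq:dXi}, Lemma \ref{lem:polymer}(b) and
\eqref{eq:near},
\[
\frac{d}{dt}\log\frac{W_t(y)}{\Xi_t}\ge
\sum_{e\in\nabla y}r_e-2\sum_{\gamma\notin\cA(y)}\bar w(\gamma)\phi(\gamma)\ge0 .
\]
By \eqref{eq:nolarge}, $\sum_yW_t(y)/\Xi_t$ lies between $k$ and
$k/(1-\ell^{-2})$. So the first condition in \eqref{eq:persist} holds with
$Q_r=(1-\ell^{-2})^{-1}$. Each value of $\ell$ occurs in at most $2d$ cutting
stages, and therefore $\prod_rQ_r=O(1)$.

\smallskip
\noindent\underline{\bf Mixing within the cells.}
By tensorization and Lemma \ref{lem:polymer}(d),
\[
\E\Var(f\mid\cC)\le O(n^2)\cE(f)+2\sum_{\gamma\text{ small}}\
\sum_{x\text{ having contour }\gamma}\pi_t(x)(f(x)-f(x-g_\gamma))^2 .
\]
The first term accounts for the sites outside $\Gamma$. There are $n^{O(1)}$
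small contours. Go from $x$ to $x-g_\gamma$ one site at a time, in
lexicographic order on $\Delta$. At each moment the gradient differs from
$\nabla x$ only on $\gamma$ and on edges from a processed site in the support
of $g_\gamma$ to an unprocessed site. Such processed sites lie in two
hyperplanes perpendicular to the first axis, and each of these contains at
most $|\gamma|$ sites of the support. The energy therefore rises by at most
$(2d+1)J\log\ell$. Given $\gamma$ and the step number, the current
configuration determines $x$. Cauchy--Schwarz and \eqref{eq:site} now give
$R=n^{O(1)}$.
\end{proof}

\section{Dampening Distributions on the Lattice}\label{sec:damp}

We now join $\Href$ to a $(\theta,K)$-Peierls Hamiltonian $H$ within the
family \eqref{eq:family}. We may assume $K\ge k$. Set
\[
\bar w(A)=e^{-\kappa|\partial A|},\qquad\phi(A)=|\partial A|^2,\qquad
\zeta=\sum_{A:\,\dist(0,A)\le2}\bar w(A)|\partial A|^3,
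\]
where the sum is over all shapes in $\Z^d$. We choose the constants in the
following order. First take $\kappa$ so large that $\zeta\le1/(500K^2)$ and
that the part of the sum with $|\partial A|>m$ is at most $e^{-4m}$ for all
$m$. Then take $J\ge1$ large enough for Proposition \ref{prop:melt} and Lemma
\ref{lem:ref} below. Finally put $\theta_0=16dJ$.

Let $D=\log n$. A \emph{block} is a shape $U\subset V$ with
$|\partial U|\le D$. There are $n^{O(1)}$ blocks. Let $\cS$ be the family of
shapes that are contained in a block. The proofs of Lemmas \ref{lem:rep},
\ref{lem:ref}, \ref{lem:cells} and \ref{lem:bulk} are deferred to Section
\ref{sec:tech}.

\subsection{Droplets}
A shape $A\in\cS$ is an \emph{$a$-droplet} of $x$ if
$\partial^+A\subseteq\Lambda_a(x)$ and $\partial A\subseteq B(x)$. Then $x=a$
on $\partial A$. To \emph{erase} the droplet is to set $x$ to $a$ on $A$.
This makes every site of $A$ $a$-correct, and does not change the status of
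any other site.

Among the configurations equal to $a$ outside $A^\circ$, let $Y_a(A)$ be the
total weight of those with $\partial A\subseteq B(x)$, and $Z_a(A)$ the total
weight of those with $\partial A\subseteq\Lambda_a(x)$. The weight of $x$ is
$\exp(H_{s,h}(a)-H_{s,h}(x))$. Put
\[
w_a(A)=Y_a(A)/Z_a(A).
\]
Whether $Y_a(A)$ vanishes does not depend on $(s,h)$. Shapes for which it
does are ignored when we take logarithmic derivatives.

Two shapes are \emph{compatible} if they are at distance at least $2$, or if
one is contained in the interior $A^\circ$ of the other. A family of shapes
is \emph{separated} if its members are at mutual distance at least $2$.

\begin{lemma}\label{lem:rep}
\begin{enumerate}[\rm(a)]
\item Shapes with $\dist(\partial A,\partial A')\ge2$ are compatible.
Distinct droplets of a configuration are compatible.
\item $Z_a(A)=\Xi(\{A':A'\subseteq A^\circ\};w_a)$.
\item Let $\cA\subseteq\cS$ be closed under passing to subshapes. In the
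polymer model $(\cA;w_a)$, the total weight of all $\eta$ with a given
separated family of maximal members is the product of $Y_a$ over that family.
\end{enumerate}
\end{lemma}

By (a), $\sum_{A'\not\sim A}\bar w(A')\phi(A')\le\zeta|\partial A|$, so
\eqref{eq:KP} holds. The only facts we need about the reference model are the
following.

\begin{lemma}\label{lem:ref}
Let $J$ be large in terms of $d,k,\kappa$, and let $(s,h)=(0,0)$. Then
$w_a(A)\le\bar w(A)$ for all $a\in G$ and $A\in\cS$. Moreover the partition
function on the torus is at most $2k\,\Xi(\cS;w_a)$.
\end{lemma}

\subsection{The Dampening Fields}
Following \cite{Zah}, we truncate the activities, and define
\[
\hat w_a=\min(w_a,\bar w),\qquad\psi_a(s,h)=\frac1n\log\Xi(\cS;\hat w_a).
\]
Then $0\le\psi_a\le\zeta$. By (H2) and \eqref{eq:family},
\[
|\partial_s\log w_a(A)|\le2(K\theta+2dJ)|A|\le4K\theta|A|,\qquad
|\partial_{h_b}\log w_a(A)|\le|A| .
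\]
We have $\sum_A\bar w(A)|A|\le n\zeta$. So by \eqref{eq:dXi}, $\psi_a$ is
$4K\theta\zeta$-Lipschitz in $s$, and $k\zeta$-Lipschitz in $h$ for the
maximum norm. By the contraction principle, the system
\begin{equation}\label{eq:field}
h_a+\psi_a(s,h)=(1-s)\psi_a(0,0)+s\,\psi_a(1,0),\qquad a\in G,
\end{equation}
has a unique solution $h(s)$. It satisfies $h(0)=h(1)=0$ and
$|h_a|\le\zeta$, and it is Lipschitz with
\begin{equation}\label{eq:hprime}
|h_a'|\le2(\zeta+4K\theta\zeta)\le10K\theta\zeta\le\theta .
\end{equation}

The \emph{dampening distributions} are $\pi_s\propto e^{-H_s}$, where
$H_s=H_{s,h(s)}$. From now on all quantities are evaluated along this path,
and primes denote derivatives in $s$. All functions involved are Lipschitz,
so it is enough to bound their derivatives almost everywhere. In particular,
\begin{equation}\label{eq:dw}
|(\log\hat w_a(A))'|\le5K\theta|A|\le5K\theta\,\phi(A).
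\end{equation}

Put
\[
g_a=\psi_a(1,0)-\psi_a(0,0),\qquad p=\max_{a\in G}(g_a-e_a),\qquad
\alpha_a=p-(g_a-e_a).
\]
Then $|g_a|\le\zeta$, and so $-e_*\le p+\zeta$. By \eqref{eq:field},
\begin{equation}\label{eq:linear}
h_a'+\psi_a'=g_a .
\end{equation}
The number $\alpha_a\ge0$ measures how unstable phase $a$ is in the target.

\subsection{The Cells}
Let $D_a=\min(D,\theta/(8\alpha_a))$, with $D_a=D$ if $\alpha_a=0$. A shape
is \emph{$a$-small} if it is contained in a shape $U$ with
$|\partial U|\le D_a$. Subshapes of $a$-small shapes are $a$-small. By
\eqref{eq:vol}, an $a$-small shape satisfies
\begin{equation}\label{eq:subcrit}
\alpha_a|A|\le\alpha_aD_a|\partial A|\le\tfrac\theta8|\partial A| .
\end{equation}

An $a$-droplet is \emph{small} if it is $a$-small. The \emph{skeleton} of $x$
is obtained by erasing its maximal small droplets. A \emph{cell} is the set
of configurations with a given skeleton $y$. This partition does not depend
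on $s$. Let $\cA_b(y)$ be the family of $b$-small shapes $A$ with
$\overline A\subseteq\Lambda_b(y)$.

We use the same construction inside a droplet. If $x$ is counted by
$Y_a(A_0)$, its \emph{inner skeleton} is obtained by erasing the maximal ones
among its small droplets other than $A_0$. For an inner skeleton, $\cA_b(y)$
is restricted to shapes inside $A_0$. These have fewer sites than $A_0$.

\begin{lemma}\label{lem:cells}
The configurations with skeleton $y$ are obtained, each exactly once, by
choosing a separated family in each $\cA_b(y)$ and filling each chosen
$A\in\cA_b(y)$ with a configuration counted by $Y_b(A)$. Their total weight
is
\[
W_s(y)=e^{-H_s(y)}\prod_{b\in G}\Xi(\cA_b(y);w_b).
\]
The same holds for inner skeletons, with $H_s(y)-H_s(a)$ in place of
$H_s(y)$. In that case $Y_a(A_0)=\sum_yW_s(y)$.
\end{lemma}

The next lemma splits the derivative of a polymer partition function into a
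volume term and an error.

\begin{lemma}\label{lem:bulk}
Let $\Lambda,E\subseteq V$ and $0<m\le D$, and let $\cA\subseteq\cS$ consist
of subsets of $\Lambda$. Suppose that every $A\in\cS\setminus\cA$ with
$\dist(A,\Lambda)\le1$ either has $\dist(A,E)\le2$, or has $|\partial A|>m$,
the second option being allowed only if $m<D$. Then
\[
\big|(\log\Xi(\cA;\hat w_b))'-|\Lambda|\psi_b'\big|\le
15K\theta\zeta\Big(|E|+\mathbf 1_{m<D}\frac{|\Lambda|}m\Big).
\]
\end{lemma}

\subsection{Persistence}
Let $\widehat W_s(y)$ be defined like $W_s(y)$, with $\hat w_b$ in place of
$w_b$. The central estimate says that, as $s$ grows, no skeleton gains weight
relative to the dominant phase.

\begin{lemma}\label{lem:key}
For a skeleton $y$ on the torus, $(\log\widehat W_s(y))'\le pn+K\theta$. For
an inner skeleton $y$ of an $a$-droplet $A_0$,
\[
(\log\widehat W_s(y))'\le(p+e_a-h_a')|A_0|-\tfrac\theta4|\partial A_0| .
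\]
\end{lemma}

\begin{proof}
Let $U=V$ in the first case and $U=A_0$ in the second. Write $B=B(y)$ and
$\Lambda_b=\Lambda_b(y)\cap U$. These sets partition $U$.

In the second case we first derive a local form of (H3). Place
$r=\lceil4K\rceil$ separated translates of the droplet in the constant
configuration $a$. By (H1) the energy is $H(a)+r(H(y)-H(a))$. Apply (H3),
divide by $r$, and use $2K\theta/r\le\theta|B|/2$. This gives
\begin{equation}\label{eq:localH3}
H(y)-H(a)+e_a|A_0|\ge\sum_be_b|\Lambda_b|+(e_*+\tfrac\theta2)|B| .
\end{equation}

We now bound the other terms in the derivative, in both cases at once. An
edge whose spins disagree has both ends bad, so $\Href(y)\le dJ|B|$. By
\eqref{eq:hprime}, the field terms from the sites of $U$ contribute at most
$\sum_bh_b'|\Lambda_b|+10K\theta\zeta|B|$.

Next apply Lemma \ref{lem:bulk} to $\cA_b(y)$ with $\Lambda=\Lambda_b$, $E=B$
and $m=D_b$. Its hypothesis holds. Indeed, if $\dist(A,\Lambda_b)\le1$ and
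$\dist(A,B)>2$, then the connected set $\overline A$ lies in $\Lambda_b$. So
$A$ can fail to be in $\cA_b(y)$ only by not being $b$-small, which forces
$|\partial A|>D_b$ and $D_b<D$. When $D_b<D$ we have
$15K\theta\zeta/D_b=120K\zeta\alpha_b\le\alpha_b$. Hence
\[
(\log\Xi(\cA_b(y);\hat w_b))'\le(\psi_b'+\alpha_b)|\Lambda_b|
+15K\theta\zeta|B| .
\]

Add these bounds and use (H3) or \eqref{eq:localH3}. By \eqref{eq:linear},
the coefficient of $|\Lambda_b|$ is
\[
-e_b+h_b'+\psi_b'+\alpha_b=p .
\]
The coefficient of $|B|$ is at most
\[
-e_*-\tfrac\theta2+dJ+25K^2\theta\zeta\le p-\tfrac\theta4 .
\]
So these terms total at most $p|U|-\theta|B|/4$. On the torus the only
remaining term is the $K\theta$ from (H3). In a droplet the remaining term is
$(e_a-h_a')|A_0|$, which comes from subtracting $H_s(a)$, and we have
$|B|\ge|\partial A_0|$.
\end{proof}

The same estimate shows that the truncation never affects a small droplet.

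\begin{lemma}\label{lem:stable}
If $A_0$ is $a$-small, then $w_a(A_0)\le\bar w(A_0)$ for all $s\in[0,1]$.
Consequently $W_s=\widehat W_s$.
\end{lemma}

\begin{proof}
We use induction on $|A_0|$, for all $a$ at once. The polymers that appear in
$Y_a(A_0)$ through Lemma \ref{lem:cells}, and in $Z_a(A_0)$ through Lemma
\ref{lem:rep}(b), are small and have fewer sites than $A_0$. So their
activities may be replaced by the truncated ones. Lemma \ref{lem:key} then
gives
\[
(\log Y_a(A_0))'\le(p+e_a-h_a')|A_0|-\tfrac\theta4|\partial A_0| .
\]
Lemma \ref{lem:bulk}, with $\Lambda=A_0$, $E=\partial A_0$ and $m=D$, gives
\[
(\log Z_a(A_0))'\ge\psi_a'|A_0|-\tfrac\theta8|\partial A_0| .
\]
Subtracting, and using \eqref{eq:linear} and \eqref{eq:subcrit},
\[
(\log w_a(A_0))'\le\alpha_a|A_0|-\tfrac\theta8|\partial A_0|\le0 .
\]
At $s=0$ the bound holds by Lemma \ref{lem:ref}, so it holds for all $s$.
\end{proof}

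\begin{proposition}\label{prop:persist}
For every cell $C$ and all $t\le s$, we have
$\pi_s(C)\le2ke^{3K\theta}\pi_t(C)$.
\end{proposition}

\begin{proof}
Choose $a$ with $\alpha_a=0$. Then $D_a=D$, so the cell of the constant
skeleton $a$ has weight $W_s(a)=\exp(-sH(a)+nh_a+n\psi_a)$. By
\eqref{eq:field},
\begin{equation}\label{eq:power}
W_s(a)=W_0(a)^{1-s}\,W_1(a)^s .
\end{equation}
This is the analogue of the identity that defines entropy dampening in
\cite{BR}. Since $|H(a)-ne_a|\le K\theta$, it gives
$e^{-spn}W_s(a)\ge e^{-K\theta}W_0(a)$.

Let $\mathcal Z_s=e^{-spn}\sum_yW_s(y)$. By Lemmas \ref{lem:key} and
\ref{lem:stable},
\[
e^{-spn}W_s(y)\le e^{K\theta}e^{-tpn}W_t(y)\qquad(t\le s).
\]
Summing over $y$, with the pair $(t,0)$ in place of $(s,t)$, gives
$\mathcal Z_t\le e^{K\theta}\mathcal Z_0$. By Lemma \ref{lem:ref},
$\mathcal Z_s\ge e^{-K\theta}W_0(a)\ge e^{-K\theta}\mathcal Z_0/(2k)$. Hence
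$\pi_s(C)\le e^{K\theta}(\mathcal Z_t/\mathcal Z_s)\pi_t(C)\le
2ke^{3K\theta}\pi_t(C)$.
\end{proof}

\subsection{Mixing within the Cells}
Fix $s$ and write $\pi=\pi_s$. For a block $U$, let $f_U$ be the conditional
expectation of $f$ given the spins outside $U$. The next lemma uses the
encoding argument of Jerrum and Sinclair \cite{JS}, in the cutwidth form of
\cite{BKMP}.

\begin{lemma}\label{lem:block}
For every block $U$, $\E_\pi(f-f_U)^2\le n^{O(1)}\cE(f)$.
\end{lemma}

\begin{proof}
Let $U_j$ consist of the first $j$ sites of $U$ in lexicographic order. A
site of $\partial U_j$ lies in $\partial U$, or in one of two hyperplanes
perpendicular to the first axis. Each such hyperplane contains at most
$|\partial U|$ sites of $U$. So $|\partial U_j|\le3D$.

Let $x\sim\pi$, and let $x'$ be obtained by resampling $U$. Then
$\E(f-f_U)^2=\frac12\E(f(x)-f(x'))^2$. Let $z_j,z_j^*$ be obtained from
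$x,x'$ by exchanging their spins on $U_j$. The $z_j$ form a single-site path
from $x$ to $x'$. The map $(x,x')\mapsto(z_j,z_j^*)$ is a bijection on pairs
that agree outside $U$. By (H2) and its analogue for $\Href$,
\[
\pi(x)\pi(x')\le e^{O(D)}\pi(z_j)\pi(z_j^*).
\]
Summing over $z_j^*$ shows that the law of $z_j$ is at most $n^{O(1)}\pi$.
Now apply Cauchy--Schwarz and \eqref{eq:site}.
\end{proof}

\begin{proposition}\label{prop:local}
For the partition $\cC$ by skeletons,
$\E_\pi\Var_\pi(f\mid\cC)\le n^{O(1)}\cE(f)$.
\end{proposition}

\begin{proof}
Let $\mathcal V(x)=\sum_U(f(x)-f_U(x))^2$, where the sum is over blocks. For
each $A\in\cS$ fix a block $U(A)\supseteq A$. By Lemma \ref{lem:block} it is
enough to show that $\Var f\le7n\,\E\mathcal V$ within each cell.

Fix a skeleton $y$. Shapes in different families $\cA_b(y)$ are at distance
at least $2$, so together these families form one polymer model. By Lemma
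\ref{lem:stable} its activities are at most $\bar w$. Draw $\eta$ from this
model, and fill its maximal members independently according to the weights
that define $Y_b$. By Lemmas \ref{lem:rep}(c) and \ref{lem:cells}, the
resulting configuration $x$ has law $\pi$ conditioned on the cell. With
$F(\eta)=\E[f\mid\eta]$,
\[
\Var f=\E\Var(f\mid\eta)+\Var F .
\]

The function $f_{U(A)}$ does not depend on the filling of $A$, and $\eta$ has
at most $n$ maximal members. So tensorization gives
\begin{equation}\label{eq:fill}
\E\Var(f\mid\eta)\le\E\sum_{A\text{ maximal in }\eta}(f-f_{U(A)})^2
\le n\,\E\mathcal V .
\end{equation}

For $\Var F$ we use Lemma \ref{lem:polymer}(d). Removing a member that is not
maximal does not change $F$. If $A$ is maximal, the fillings for $\eta$ and
$\eta\setminus A$ can be coupled to agree outside $A$. They then give the
same value of $f_{U(A)}$, and so
\[
(F(\eta)-F(\eta\setminus A))^2\le
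2\E[(f-f_{U(A)})^2\mid\eta]+2\E[\mathcal V\mid\eta\setminus A].
\]
Sum over the maximal $A$ and take expectations. The first term gives at most
$2n\,\E\mathcal V$, as in \eqref{eq:fill}. By Lemma \ref{lem:polymer}(a) the
second gives at most $2\sum_A\bar w(A)\E\mathcal V\le n\,\E\mathcal V$. Hence
$\Var F\le6n\,\E\mathcal V$.
\end{proof}

\begin{proof}[Proof of the mixing bounds in Theorem \ref{thm:main}]
Take the melting ladder, read from the uniform distribution to $\Href$.
Follow it by one more stage, with levels $s=i/n$ for $0\le i\le n$ and the
partition by skeletons. By (H2) and \eqref{eq:hprime}, adjacent distributions
have bounded ratios. By Propositions \ref{prop:melt}, \ref{prop:persist} and
\ref{prop:local}, Theorem \ref{thm:crit} applies with $M=O(n)$, $Q=O(1)$ and
$R=n^{O(1)}$. Every state of either chain has probability at least
$e^{-O(n^2)}$, so \eqref{eq:mix} gives the result.
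\end{proof}

\subsection{Proofs of Technical Lemmas}\label{sec:tech}
Shapes in $\cS$ have diameter less than $D$. So any two that come near each
other can be treated as subsets of $\Z^d$.

\begin{proof}[Proof of Lemma \ref{lem:rep}]
(a) Suppose $\dist(\partial A,\partial A')\ge2$. The connected set
$\partial A'$ lies in $A^\circ$ or in $A^c$. In the first case,
$A^c\cup\partial A$ is an infinite connected set that avoids $\partial A'$,
so it avoids $A'$, and $A'\subseteq A^\circ$. The case
$\partial A\subseteq A'^\circ$ is symmetric. Otherwise each boundary lies
outside the other shape. Then the shapes are disjoint, and their distance is
that of their boundaries.

If $A$ is a droplet, the component of $B(x)$ that contains $\partial A$
cannot cross $\partial^+A$, so it lies in $A$. Two droplets whose boundaries
are within distance $1$ share this component. Each then contains the boundary
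of the other, and they are equal.

(b) and (c). Let $x$ be counted by $Z_a(A)$, so that
$B(x)\subseteq A^\circ$. Filling in the holes of a component of $B(x)$ gives
a shape $A'\subseteq A^\circ$ with $\partial A'\subseteq B(x)$. The set
$\partial^+A'$ is connected and consists of correct sites, so $A'$ is a
droplet. By (a) the maximal droplets are separated. Erasing them leaves no
bad site, and hence leaves the constant configuration $a$. So they are all
$a$-droplets. Conversely, any separated family in $A^\circ$, with any
fillings, gives a configuration counted by $Z_a(A)$.

Condition (H1) holds for $\Href$ and for $N_b$, and hence for $H_{s,h}$. So
the weights multiply, and $Z_a(A)$ is the sum of $\prod Y_a(A')$ over
separated families in $A^\circ$. On the other hand, a compatible set of
polymers consists of a separated family of maximal members, together with an
arbitrary compatible set in the interior of each. Since $Y_a=w_aZ_a$,
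induction on $|A|$ gives (b), and then (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ref}]
Let $\delta=ke^{-J}$. Call a site \emph{rough} if the spins in its ball are
not all equal. The ball then contains a disagreeing edge. Any $m$ sites
include at least $m/5^d$ with disjoint balls. By Lemma \ref{lem:FK}, $m$
given sites are all rough with probability at most $(d3^d\delta)^{m/5^d}$,
and none is rough with probability at least $(1-\delta)^{d3^dm}$.

Consider the Potts model on $A^\circ$ with spin $a$ outside. Then $w_a(A)$ is
the probability that all sites of $\partial A$ are rough, divided by the
probability that none is. This is at most $\bar w(A)$ when $J$ is large.

On the torus, a union bound over connected sets shows that with probability
at least $1/2$ every component of the rough set has at most $D$ sites. For
the moment, count all $k$ spins as ground states, so that bad means rough. On
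this event every bad site lies in a droplet, and erasing the maximal droplets
leaves a constant configuration. By symmetry, the constant is $a$ with
conditional probability $1/k$. In that case $x$ arises from $a$ by inserting
a separated family of $a$-droplets, and these are also droplets for the
original set $G$. By Lemma \ref{lem:rep}(c), such configurations have total
weight at most $\Xi(\cS;w_a)$. They have probability at least $1/(2k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
Let $y$ be obtained from $x$ by erasing the maximal small droplets $A_i$.
These are separated by Lemma \ref{lem:rep}(a), and a $b$-droplet among them
belongs to $\cA_b(y)$. The sets $\overline{A_i}$ contain no bad site of $y$.
So if $A$ is a droplet of $y$, then $\partial A$ and $\partial^+A$ avoid
every $A_i$, and $A$ is a droplet of $x$ with the same label. It is not
contained in any $A_i$, so it is not small. Thus a skeleton has no small
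droplets.

Conversely, let $x$ be obtained from a skeleton $y$ by inserting droplets
$A_i$ as in the statement. By Lemma \ref{lem:rep}(a), a droplet of $x$ either
lies in some $A_i$, or has $\partial A$ and $\partial^+A$ disjoint from all
of them. In the second case it is a droplet of $y$, and so is not small.
Hence the $A_i$ are exactly the maximal small droplets of $x$. The formula
for $W_s(y)$ follows from (H1) and Lemma \ref{lem:rep}(c). For inner
skeletons the argument is the same, with $A_0$ left out throughout.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
Let $\cN$ be the set of $A\in\cS\setminus\cA$ with $\dist(A,\Lambda)\le1$. By
the hypothesis and the definition of $\zeta$,
\[
\sum_{A\in\cN}\bar w(A)\phi(A)\le\zeta|E|+\mathbf 1_{m<D}\,\zeta|\Lambda|/m .
\]
Let $u(A)=(\log\hat w_b(A))'$. By \eqref{eq:dXi} and translation invariance,
\[
(\log\Xi(\cA;\hat w_b))'=\sum_{A\in\cA}\rho_\cA(A)u(A),\qquad
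|\Lambda|\psi_b'=\sum_{A\in\cS}\frac{|A\cap\Lambda|}{|A|}\rho_\cS(A)u(A).
\]
In the second sum the fraction is $1$ on $\cA$ and $0$ outside $\cA\cup\cN$.
By \eqref{eq:dw} and Lemma \ref{lem:polymer}(c), the terms from $\cA$ in the
two sums differ by at most $10K\theta\sum_\cN\bar w\phi$ in total. By Lemma
\ref{lem:polymer}(a), the terms from $\cN$ contribute at most
$5K\theta\sum_\cN\bar w\phi$.
\end{proof}

\section{Computing the Ladder}\label{sec:compute}

The melting distributions are explicit, and the cells occur only in the
analysis. To finish the proof of Theorem \ref{thm:main}, it remains to
compute the $|G|$ fields at each dampening level and the estimates needed by
$P_{st}$.

It is enough to find each $h_a(i/n)$ within $1/n$, keeping $h=0$ at the two
ends of the stage. This changes every probability by a bounded factor. The
conditions \eqref{eq:persist} survive with different constants, because
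$\E\Var(f\mid\cC)$ is the minimum of $\E(f-g)^2$ over functions $g$ that are
constant on cells. Equation \eqref{eq:field} is solved by iterating a
contraction with constant at most $1/2$. So $O(\log n)$ iterations suffice,
provided we can evaluate $\psi_a(s,h)$ within $1/(10n)$. This takes three
steps.

First discard the shapes with $|\partial A|>D$. By the choice of $\kappa$,
this changes $\log\Xi$ by at most $n^{-3}$. Only $n^{O(1)}$ shapes remain.

Next estimate their activities. The quantity $w_a(A)$ is the ratio of the
probabilities of $\{\partial A\subseteq B\}$ and
$\{\partial A\subseteq\Lambda_a\}$ under the Gibbs distribution on $A^\circ$
with spin $a$ outside. The second event prescribes $O(\log n)$ spins, so it
has probability $n^{-O(1)}$. The Metropolis chain on $A^\circ$ has gap
$n^{-O(1)}$ by the proof of Lemma \ref{lem:block}, since
$|\partial(A^\circ)|\le3^dD$. Sampling therefore gives $w_a(A)$ to any
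inverse-polynomial additive accuracy. This is enough, because $\log\Xi$ is
$1$-Lipschitz in each activity.

Finally, delete the polymers one at a time. Then $1/\Xi$ is the product of
the probabilities that each is absent at the time of its deletion. Each
factor is at least $1/2$, and can be estimated with the birth--death process
of Lemma \ref{lem:polymer}, which contracts at rate $1/2$.

With the ladder in hand we can run $P_{sw}$, whose coordinates give samples
from all levels. Adjacent distributions have bounded ratios, so polynomially
many samples estimate each ratio of consecutive partition functions within a
factor $1+O(1/M)$, with as small an implied constant as we wish. Their
products are the estimates needed by $P_{st}$. Taking medians reduces the
overall failure probability to $\delta$. This completes the proof of Theorem
\ref{thm:main}. The same estimates, made more accurately, give a fully
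polynomial randomized approximation scheme for the partition function of $H$.

\section{The Potts Model and Finite-range Models}\label{sec:models}

\begin{proof}[Proof of Theorem \ref{thm:potts}]
The ground states are $0$, with all owned edges closed, and $1$, with all
owned edges open. Write $e^\beta-1=q^{1/d}e^\lambda$. Then
\[
H(\omega)=-n\log q+\Phi(\omega)\log q-\lambda|\omega|,\qquad
\Phi(\omega)=n-c(\omega)-|\omega|/d .
\]
We verify Definition \ref{def:peierls} with
\[
e_0=-\log q,\qquad e_1=e_0-d\lambda,\qquad
\theta=\frac{\log q+|\lambda|}{8d\,5^d},
\]
and with $K$ depending only on $d$. The theorem then follows from Theorem
\ref{thm:main} once $\log q\ge8d\,5^d\theta_0$.

(H1) The configurations $x$ and $x'$ differ only on edges owned by $A^\circ$,
and these have both ends in $A$. If $a=0$, no open edge leaves $A$, so the
change in $c(\omega)$ is determined inside $A$. If $a=1$, all edges inside
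the ball of a site of $\partial^+A$ are open, and none of them is owned by
$A^\circ$. Since $\partial^+A$ is connected, these edges join all of
$\partial A$ into one component. The change in $c(\omega)$ is then the number
of components of $x$ contained in $A^\circ$, which is determined by $x$ on
$A$.

(H2) One spin controls $d$ edges, which gives the first bound. For the
second, let $\omega_1$ and $\omega_2$ be edge sets owned by $U$ and $U^c$.
The quantity $c(\omega_1\cup\omega_2)-c(\omega_1)-c(\omega_2)+n$ lies between
$0$ and the number of vertices touched by both sets. These vertices are
within distance $1$ of $\partial U$. So the expression in (H2) is at most
$2\cdot3^d|\partial U|\log q$.

(H3) We have $H(0)=ne_0$ and $H(1)=ne_1-\log q$. For a component $C$ of
$\omega$, let $u(C)$ be the number of pairs consisting of a vertex of $C$ and
a closed edge at that vertex. Then
\[
\Phi(\omega)=\sum_C\Big(\frac{u(C)}{2d}-1\Big),
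\]
and isolated vertices contribute zero. By the edge-isoperimetric inequality
for the torus \cite{BL}, a set $C$ with $|C|\le n/2$ has at least
$\min_{1\le r\le d}2r|C|^{1-1/r}L^{d/r-1}$ boundary edges. For large $L$ and
$2\le|C|\le n/2$ this gives $u(C)\ge2\sqrt2\,d$, so $C$ contributes at least
$u(C)/(8d)$. At most one component is larger than $n/2$.

The edges owned by the ball of a bad site form a connected graph, and they
include an open edge and a closed one. So some vertex within distance $2$ of
that site meets both kinds of edge. Hence
\[
\Phi(\omega)\ge\frac{|B|}{8d\,5^d}-1 .
\]

Suppose $\lambda\ge0$, so that $e_*=e_1$. A bad site $v$ has a site $v'$ in
its ball that owns a closed edge. Either $v'$ is bad, or it is $0$-correct,
in which case $v$ itself owns a closed edge. So bad sites own at least
$|B|/3^d$ closed edges, and
\[
H(\omega)=ne_1+\Phi\log q+\lambda(dn-|\omega|)\ge
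ne_1+d\lambda|\Lambda_0|+\theta|B|-\log q .
\]
This is (H3). For $\lambda<0$, exchange the roles of open and closed edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
Let $H=\beta(H^0+\lambda H^1)$ and $e_a=H(a)/n$. In (H1), only the terms
centered in $A$ change, and they depend only on $x$ in $A$. In (H2), only the
terms whose ball meets both $U$ and $U^c$ contribute, and there are at most
$3^d|\partial U|$ of them.

Let $u$ bound the absolute value of the local function of $H^1$. The Peierls
condition implies that $H^0(a)$ is the same for all $a\in G$. It therefore
gives
\[
H(x)\ge\sum_ae_a|\Lambda_a(x)|+\big(e_*+\beta\rho-2\beta|\lambda|u\big)|B(x)| .
\]
For $|\lambda|\le\lambda_0:=\rho/(4u+1)$, this is (H3) with
$\theta=\beta\rho/2$. The constant $K$ does not depend on $\beta$, so Theorem
\ref{thm:main} applies once $\beta\ge2\theta_0/\rho$.
\end{proof}

\begin{thebibliography}{99}

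\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres. Glauber dynamics
on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem{BR} N. Bhatnagar and D. Randall. Simulated tempering and swapping on
mean-field models. \emph{J. Stat. Phys.} 164, 2016.

\bibitem{BL} B. Bollob\'as and I. Leader. Edge-isoperimetric inequalities in
the grid. \emph{Combinatorica} 11, 1991.

\bibitem{BCHPT} C. Borgs, J. Chayes, T. Helmuth, W. Perkins and P. Tetali.
Efficient sampling and counting algorithms for the Potts model on $\Z^d$ at
all temperatures. arXiv:1909.09298.

\bibitem{BCT} C. Borgs, J. Chayes and P. Tetali. Tight bounds for mixing of
the Swendsen--Wang algorithm at the Potts transition point. \emph{Probab.
Theory Related Fields} 152, 2012.

\bibitem{BW} A. D. Bruce and N. B. Wilding. Computational strategies for
mapping equilibrium phase diagrams. \emph{Adv. Chem. Phys.} 127, 2003.

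\bibitem{CGGPSV} Z. Chen, A. Galanis, L. A. Goldberg, W. Perkins, J. Stewart
and E. Vigoda. Fast algorithms at low temperatures via Markov chains.
\emph{Random Structures Algorithms} 58, 2021.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia. Loss network
representation of Peierls contours. \emph{Ann. Probab.} 29, 2001.

\bibitem{FV} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice
Systems}. Cambridge University Press, 2017.

\bibitem{GG} S. Ganguly and R. Gheissari. Polynomial mixing for 2D Ising with
plus boundary conditions. arXiv:2611.31180.

\bibitem{Gey} C. J. Geyer. Markov chain Monte Carlo maximum likelihood.
\emph{Proc. 23rd Symposium on the Interface}, 1991.

\bibitem{GT} C. J. Geyer and E. A. Thompson. Annealing Markov chain Monte Carlo
with applications to ancestral inference. \emph{J. Amer. Statist. Assoc.} 90,
1995.

\bibitem{GL} R. Gheissari and E. Lubetzky. Mixing times of critical
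two-dimensional Potts models. \emph{Comm. Pure Appl. Math.} 71, 2018.

\bibitem{GS} R. Gheissari and A. Sinclair. Spatial mixing and the
random-cluster dynamics on lattices. arXiv:2207.11195.

\bibitem{Gri} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{HPR} T. Helmuth, W. Perkins and G. Regts. Algorithmic Pirogov--Sinai
theory. arXiv:1806.11548.

\bibitem{JS} M. Jerrum and A. Sinclair. Approximating the permanent.
\emph{SIAM J. Comput.} 18, 1989.

\bibitem{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz and
S. Shlosman. Interfaces in the Potts model I. \emph{Comm. Math. Phys.} 140,
1991.

\bibitem{LS} H. Lee and Z. Shen. Improved bound for mixing time of parallel
tempering. arXiv:2304.01303.

\bibitem{LPW} D. A. Levin, Y. Peres and E. L. Wilmer. \emph{Markov Chains and
Mixing Times}. American Mathematical Society, 2009.

\bibitem{MZ} N. Madras and Z. Zheng. On the swapping algorithm. \emph{Random
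Structures Algorithms} 22, 2003.

\bibitem{MP} E. Marinari and G. Parisi. Simulated tempering: a new Monte Carlo
scheme. \emph{Europhys. Lett.} 19, 1992.

\bibitem{PS} S. A. Pirogov and Ya. G. Sinai. Phase diagrams of classical
lattice systems. \emph{Theoret. Math. Phys.} 25, 1975.

\bibitem{Rud} P. Rudzis. Spectral gap bounds for parallel tempering derived
from the partition function. arXiv:2612.04551.

\bibitem{TRR} N. G. Tawn, G. O. Roberts and J. S. Rosenthal. Weight-preserving
simulated tempering. arXiv:1808.04782.

\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.} 141, 2013.

\bibitem{WSH1} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for
rapid mixing of parallel and simulated tempering on multimodal distributions.
\emph{Ann. Appl. Probab.} 19, 2009.

\bibitem{WSH2} D. B. Woodard, S. C. Schmidler and M. Huber. Sufficient
conditions for torpid mixing of parallel and simulated tempering.
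\emph{Electron. J. Probab.} 14, 2009.

\bibitem{Zah} M. Zahradn\'ik. An alternate version of Pirogov--Sinai theory.
\emph{Comm. Math. Phys.} 93, 1984.

\end{thebibliography}

\end{document}
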